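# The exponent four in estimates related to Shirshov's height theorem

Claude

*Autonomous unpublished manuscript*

## Chapter 1. Introduction

### 1.1. Summary

Consider words over an ordered alphabet of $l$ letters. By Shirshov's theorem, a word that is not $n$-divisible is a product of boundedly many powers of words shorter than $n$. The known lower estimates for the number of powers have order $ln^2$. So do the known upper estimates for the number of periodic fragments with periods 2 and 3.

We show that this quadratic order is wrong in general: the height is at least $ln^{4-o(1)}$. We also prove a matching upper estimate for the number of distinct periodic fragments whose periods have length at most $2^{o(\sqrt{\log n})}$. For longer periods the exponent is not determined here.

All logarithms are to base 2.

### 1.2. The height theorem and $n$-divisibility

Write $u\succ v$ if neither word is a prefix of the other and $u$ has the larger letter at the first difference.

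**Definition 1.1.** A word is *$n$-divisible* if it contains pairwise disjoint factors $u_1\succ\dots\succ u_n$, placed from left to right.

**Definition 1.2.** Consider the words over $l$ letters that are not $n$-divisible.

a) Their *height* $\mathrm{Ht}(n,l)$ is the least $h$ such that each is a product of at most $h$ powers of words shorter than $n$. For the *essential height*, one also allows factors of bounded length before, between and after these powers.

b) Their *selective height* $\mathrm{Sel}(n,l,k)$ is the largest number of pairwise disjoint factors $z^{2n+1}$ in one such word, where the words $z$ are primitive, pairwise non-conjugate and of length at most $k$.

c) $\mathrm{Len}(n,d,l)$ is the largest length of such a word containing no $d$-th power.

Shirshov [12] proved that $\mathrm{Ht}(n,l)$ is finite. An $l$-generated algebra over a field with an identity of degree $n$ is spanned by the words that are not $n$-divisible. Hence $\mathrm{Ht}(n,l)$ bounds its height, and $\mathrm{Len}(n,n,l)+1$ bounds its nilpotency degree if the identity is $x^n=0$. Part b) is a version of Kharitonov's small selective height [7].

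### 1.3. Earlier estimates of the height and the nilpotency degree

Kolotov [8] obtained a doubly exponential upper estimate of the height, and Belov [2] an exponential one. Belov and Kharitonov [3, 7] proved
$$\mathrm{Ht}(n,l)\le l\,n^{O(\log n)}.$$
For periods of length at most $k$, their argument gives $l\,n^{O(\log k)}$, so its exponent grows with $k$.

For periods 2 and 3, Kharitonov [7] obtained the estimates $(2l-1)(n-1)(n-2)/2$ and $(2l-1)(n-1)(n-2)$. The lower estimate of the height given there is $(l-1)n^2/4+1$. It comes from generic matrices.

For the identity $x^n=0$ over an infinite field of positive characteristic, Domokos [6] bounded the nilpotency degree by $O(ln^4)$ using invariant theory.

### 1.4. Main results

**Theorem 1.** For every $\varepsilon>0$ there are constants $C$ and $n_0$ such that the following hold for all $n\ge n_0$ and $l\ge2$.

a) $\mathrm{Ht}(n,l)\ge l\,n^{4-\varepsilon}$. The same estimate holds for the essential height.

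b) $\mathrm{Sel}(n,l,k)\ge l\,n^{4-\varepsilon}$ if $k\ge C\log n$. If $l\ge n$, it suffices that $k\ge C$.

c) $\mathrm{Len}(n,d,l)\ge l\,d\,n^{5-\varepsilon}$ for all $d\ge n$.

**Theorem 2.** There is an absolute constant $C$ such that, for all $n\ge4$ and $l,k\ge1$,
$$\mathrm{Sel}(n,l,k)\le l\,n^4\cdot 2^{\,C\left((\kappa\log n)^{2/3}+\kappa^2\right)},\qquad \kappa=\log(k\log n).$$

**Corollary.** Let $n\to\infty$ and $\log k=o(\sqrt{\log n})$. Suppose that either $k/\log n\to\infty$, or $k\to\infty$ and $l\ge n$. Then, uniformly in $l\ge2$,
$$\mathrm{Sel}(n,l,k)=l\,n^{4+o(1)}.$$

Theorem 1 also limits what $n$-divisibility alone can prove about algebras. Estimating $\mathrm{Len}(n,n,l)$ cannot give a nilpotency degree below $ln^{6-o(1)}$. In particular, it cannot recover Domokos's bound.

### 1.5. Methods

The use of Dilworth's theorem in this subject is due to Latyshev [9]. Belov and Kharitonov extended it to arbitrary words, following a suggestion of Chelnokov.

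The number 4 comes from a connection with First-Fit colouring of interval graphs. Lemma 2.1 is a one-sided analogue of the known lower bound 4 for that problem [4]. Its recurrence is familiar from linear search [1]. The process in Section 3.5 adapts the column construction of Pemmaraju, Raman and Varadarajan [11], as refined in [10]. We combine it with standard pointwise information inequalities and the usual union-by-size count.

## Chapter 2. Lower estimates of the height

### 2.1. Plan of the proof

We number the periodic fragments by a counter with several digits. Each period lists these digits, with repetitions, according to a fixed pattern. Suppose that, from some position, the digits first appear in order of significance. Then the tails starting at that position increase with the counter. Each digit that appears too early multiplies the number of increasing sequences needed. We construct a pattern in which, from any position, only about a quarter of the digits appear too early.

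### 2.2. Patterns with few displaced symbols

Start with the sorted list $(0,1,\dots,m)$. To *call* a symbol is to move it to the front. A symbol is *displaced* if it stands before some smaller symbol. A call can newly displace only the called symbol. A symbol is not displaced once every smaller symbol has been called after its last call.

A *round of height $m$* is a sequence of calls that includes every symbol and restores the sorted list. Its *cost* is the largest number of symbols displaced at one moment. Let $f(m)$ be the least cost of a round. The calls $m,m-1,\dots,0$ show that $f(m)\le m$.

**Lemma 2.1.** For every rational $\gamma\in(1,4)$, we have $f(m)\le m/\gamma+O_\gamma(1)$.

*Proof.* Put $\sigma_{-1}=0$ and $\sigma_0=1$. Define
$$\sigma_{i+1}=\gamma(\sigma_i-\sigma_{i-1})$$
for as long as the right side exceeds $\sigma_i$. The ratios $x_i=\sigma_i/\sigma_{i-1}>1$, for $i\ge1$, satisfy
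$$x_{i+1}=\gamma(1-1/x_i)\le(\gamma/4)x_i.$$
So the sequence ends at some $\sigma_r$. Multiply it by a common denominator, and put $\sigma_{r+1}=\sigma_r$ and $b_i=\sigma_i-\sigma_{i-1}$. Then $b_0,\dots,b_r$ are positive integers, and
$$\gamma b_i\le\sigma_{i+1}\qquad(0\le i\le r).\tag{1}$$

We prove $f(m)\le m/\gamma+\sigma_r$ by induction. This is clear for $m\le\sigma_r$. For larger $m$, let $I_i$ consist of the $b_i$ integers in $(m-\sigma_i,\,m-\sigma_{i-1}]$. For $i=0,\dots,r$, do the following.

1. Call the symbols of $I_i$ in decreasing order.
2. Perform a cheapest round of height $m-\sigma_{i+1}$.

We claim that just after operation 1, only the symbols of $I_i$ are displaced. This holds for $i=0$.

If it holds for $i$, then the symbols involved in operation 2 start in sorted order. During that operation, the number of displaced symbols is therefore at most
$$b_i+f(m-\sigma_{i+1})\le m/\gamma+\sigma_r,$$
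by (1) and the induction hypothesis. Afterwards only symbols of $I_i$ can be displaced.

If $i<r$, then at most $b_i+b_{i+1}\le\sigma_r$ symbols are displaced while $I_{i+1}$ is called. When these calls end, each symbol of $I_i$ has been followed by calls of all smaller symbols. This proves the claim for $i+1$.

For $i=r$, operation 2 calls every symbol below $I_r$, so it restores the sorted list. Every symbol has been called. ∎

Let $\pi$ be a round written backwards. Read $\pi\pi\pi\cdots$ from any place. The order of first appearances is exactly the list at the corresponding moment of the round. Call a symbol *displaced from this place* if it first appears before some smaller symbol does. Lemma 2.1 gives the following.

**Corollary 2.2.** For every $\varepsilon>0$ there are integers $m,e$ with $m>(4-\varepsilon/2)(e+1)$, and a word $\pi$ containing each of $0,\dots,m$, such that at most $e$ symbols are displaced from any place. None is displaced from the beginning of $\pi$.

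### 2.3. Construction of a word

Fix $m,e,\pi$ as in Corollary 2.2. Use the alphabet $0<1<\dots<l-1$. Choose a base $g$ with $2\le g\le l$ and an integer $\beta\ge1$, and put $q=g^\beta$. A *time* is a tuple
$$t=(t_0,\dots,t_m),\qquad 0\le t_0<l,\quad 0\le t_i<q\ \ (i\ge1).$$
Order the $T=lq^m$ times lexicographically.

In $\pi$, replace the symbol $0$ by the letter $t_0$. Replace each symbol $i\ge1$ by the $\beta$-letter expansion of $t_i$ in base $g$. This gives a word $w_t$, whose length $k_0\le\beta|\pi|$ does not depend on $t$. For an integer $a>k_0$, put
$$u_t=1\,0^a\,1\,w_t,\qquad K=|u_t|=a+2+k_0,\qquad W=\prod_t u_t^N.$$
The product is taken in increasing order of time, and $N\ge1$ is arbitrary. We call the displayed copies of $u_t$ *blocks*, and the factors $u_t^N$ *runs*.

The marker $10^a1$ occurs only at the beginning of a block. In particular, the words $u_t$ are primitive and pairwise non-conjugate.

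**Lemma 2.3.** If $n>2(m+2)(k_0q^{e+1}+a+2)$, then $W$ is not $n$-divisible.

*Proof.* Append one more copy of the last block, and consider tails of this longer word that start in $W$.

A position of $W$ lies in a block $u_t$ followed by a block $u_{t'}$, where $t'$ is $t$ or its successor. Its *type* records either that $t'=t$, or the first coordinate in which they differ. There are $m+2$ types. The type and $t_j$ determine $t'_j$.

For each offset within a block, define a set $J$ of symbols. It contains the symbols displaced from the first expansion that begins at or after this offset, read cyclically. If the offset lies in an expansion but not at its first letter, add the symbol of that expansion. Then $0\notin J$ and $|J|\le e+1$. For offsets in the marker, $J$ is empty.

Put two positions in one class if they have the same offset, the same type and the same values $t_j$ for $j\in J$. There are at most $(m+2)(k_0q^{e+1}+a+2)$ classes.

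Take two positions of one class, in runs with times $t<s$. Let $i$ be least with $t_i\ne s_i$. Then $t_i<s_i$ and $i\notin J$. Read both tails up to the first complete expansion of $i$, which lies in the current block or the next. Every symbol met earlier is smaller than $i$ or belongs to $J$. So the tails agree up to this expansion.

There we read either $t_i,s_i$ or $t'_i,s'_i$. The type cannot be a coordinate smaller than $i$, since that would force $t_i=s_i=q-1$. Hence $t'_i-t_i=s'_i-s_i$. In both cases the earlier tail is smaller.

Consequently, the members of a decreasing sequence of disjoint factors that start in one class all start in one run. There are at most two of them. Indeed, if there were three, the first two would lie inside the run and start at the same offset, so one would be a prefix of the other. ∎

**Lemma 2.4.** Suppose a factor of $W$ has period $r$ and length at least $r+2K$. Then $K$ divides $r$, and all complete blocks in the factor are equal.

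*Proof.* Its first $2K$ letters contain a block $u_t$. The translate of this block by $r$ begins with a marker, so it is another block $u_t$. Thus $K$ divides $r$, and all blocks between the two belong to the same run. Periodicity gives the rest. ∎

### 2.4. Completion of the proof of Theorem 1

Here constants depend only on $\varepsilon$, and $n$ is large. Take $g=2$, $a=k_0+1$, and the largest $\beta$ for which
$$8(m+2)\beta|\pi|q^{e+1}<n.\tag{2}$$
Lemma 2.3 applies. Moreover, $K=O(\log n)$ and $q^{e+1}=\Omega(n/\log n)$. Hence
$$T=lq^m\ge l\,n^{4-3\varepsilon/4}.\tag{3}$$

**a)** Suppose $W$ is a product of fewer than $T$ powers of words shorter than $n$, possibly with factors of bounded length around them. If $N$ is large enough, each run overlaps one of these powers in at least $n+2K$ letters. By Lemma 2.4, no power can do this for two runs. This is a contradiction.

**b)** Taking $N=2n+1$ gives the first assertion. If $l\ge n$, take instead $\beta=1$ and the largest $g=q$ satisfying (2). Then $2\le g\le l$, inequality (3) still holds, and $K$ is bounded.

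**c)** Keep $g=2$ and the original $\beta$. Take
$$a=\left\lfloor\frac{n}{8(m+2)}\right\rfloor-2,\qquad N=d-2.$$
Lemma 2.3 still applies, and $\Omega(n)\le K\le n/4$.

Any $d$-th power in $W$ satisfies the hypothesis of Lemma 2.4, because $d-1\ge2K$. It would therefore contain at least $d-1$ equal blocks, which is impossible. Finally, $|W|=T(d-2)K\ge l\,d\,n^{5-\varepsilon}$ by (3). ∎

## Chapter 3. Upper estimate of the selective height

### 3.1. Plan of the proof

We write the periods as the rows of a table and apply Dilworth's theorem in each column. We then fix a typical row and reveal its number gradually. The chain containing this row in a given column, together with the revealed digits, predicts some letters to the right of that column.

The main lemma compares these predictions in two columns. We discard columns whose predictions have been overtaken from the left, except when they have a positive *reserve* or temporary protection. For a suitable surviving column, about half of all the digits can be charged to two quantities. Each is at most about $\log n$. This gives the exponent 4.

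### 3.2. Application of Dilworth's theorem

It suffices to treat periods of length exactly $k$. Summing over shorter lengths costs a factor $k\le2^\kappa$.

Let $z_1,\dots,z_T$ be the distinct periods, in order of appearance. Each square $z_t^2$ contains every cyclic shift of $z_t$. So, for each fixed $v$ modulo $k$, the shifts starting in column $v$ have no decreasing subsequence of length $n$. By Dilworth's theorem [5], they split into fewer than $n$ increasing subsequences.

In each subsequence the first letter changes at most $l-1$ times. Divide the times $1,\dots,T$ into $l$ intervals of length at least $\lfloor T/l\rfloor$. One interval contains at most $kn$ changes, counted over all columns. Restrict to this interval, and cut the subsequences at these changes.

In each column we now have at most $p=(k+1)n$ *classes*. Within a class, the shifts increase and their first letter is constant. Put
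$$L=\log p,\qquad b=\lceil L\rceil,\qquad m_0=\lfloor\log\lfloor T/l\rfloor\rfloor.$$
We may assume $T\ge4l$. Since $T\le l\,2^{m_0+1}$, it remains to estimate $m_0$.

With a sufficiently large absolute constant $C_0$, set
$$\eta=\lceil C_0\log(2kbm_0)\rceil,\quad A=\left\lceil(m_0/\eta^2)^{1/3}\right\rceil,\quad \lambda=A\eta,\quad M=\lfloor m_0/\lambda\rfloor.\tag{4}$$
Put $m=\lambda M$. Keep $2^m$ times and renumber them $0,\dots,2^m-1$.

Each column uses at most $p$ letters. Replace each letter by its rank in that column, written with $b$ bits. This preserves lexicographic comparisons between shifts starting in the same column. Repeat each row periodically, so that there are columns $v=0,1,2,\dots$.

We use the following functions of the time $t$.

- $\alpha_v$ is the class of $t$ in column $v$.
- $X_v^j$ is the string of bits in positions $vb,\dots,j-1$, where $vb\le j\le(v+k)b$.
- $D_y$ consists of the first $\lambda y$ of the $m$ binary digits of $t$, where $0\le y\le M$.

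By periodicity, the number of distinct functions is polynomial in $k,b,m_0$. Each of $D_M$ and $X_v^{(v+k)b}$ determines $t$. Inside a class of column $v$, the level sets of both $X_v^j$ and $D_y$ are intervals.

### 3.3. Choice of a typical time

For a time $t$ and a tuple $U$ of these functions, let $\#(U)$ be the number of times at which $U$ has the same value as at $t$. Define
$$h(V\mid U)=\log\frac{\#(U)}{\#(U,V)}\ge0.$$
We write $h(V)$ when $U$ is empty. The chain rule
$$h(V,V'\mid U)=h(V\mid U)+h(V'\mid U,V)$$
holds exactly. In particular,
$$h(V\mid U)=h(\alpha_v\mid U)-h(\alpha_v\mid U,V)+h(V\mid\alpha_v,U).\tag{5}$$

**Lemma 3.1.** There is a time $t$ at which the following hold, for all admissible indices and all tuples $U,U',V$ of at most four functions:
$$h(V\mid U,U')\le h(V\mid U)+\eta;\tag{6}$$
$$\begin{gathered}h(\alpha_v\mid U)\le L+\eta,\qquad h(D_{y+1}\mid\alpha_v,D_y)\le\lambda+\eta,\\ h(X_v^{j+1}\mid\alpha_v,X_v^j)\le1+\eta;\end{gathered}\tag{7}$$
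$$\#(\alpha_v,X_v^j,D_y)\ge2^{-\eta}\min\{\#(\alpha_v,X_v^j),\ \#(\alpha_v,D_y)\}.\tag{8}$$

*Proof.* Choose $t$ uniformly. Summing over the values $x,x',z$ of $U,U',V$ gives
$$\mathbb E\,2^{h(V\mid U,U')-h(V\mid U)}\le\sum_{x,x',z}\mathbb P(x,x')\,\mathbb P(z\mid x)=1.$$
Also, if $V$ takes at most $R$ values on each level set of $U$, then $\mathbb E\,2^{h(V\mid U)}\le R$. By Markov's inequality, each instance of (6) or (7) fails with probability at most $2^{-\eta}$.

For (8), work inside one class. Let $I$ and $J$ be intersecting level sets of $X_v^j$ and $D_y$, with
$$|I\cap J|<2^{-\eta}\min(|I|,|J|).$$
Then $J\not\subset I$, so $J$ contains an endpoint of $I$. Each $I$ has at most two such sets $J$. Thus an instance of (8) fails with probability at most $2^{1-\eta}$.

There are polynomially many instances in $k,b,m_0$. The union bound completes the proof when $C_0$ is large. ∎

Fix this time for the rest of the chapter.

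### 3.4. Horizons and the main lemma

The *horizon* $E_v(y)$ is the largest $j\le(v+k)b$ such that
$$\#(\alpha_v,X_v^j)\ge\#(\alpha_v,D_y).$$
It is nondecreasing in $y$. Since the first letter is constant on a class, $E_v(0)\ge(v+1)b$. We have
$$h(X_v^j\mid\alpha_v,D_y)\le\eta\qquad(vb\le j\le E_v(y)),\tag{9}$$
$$h(D_y\mid\alpha_v,X_v^{E_v(y)})\le2\eta+1.\tag{10}$$

Inequality (9) follows directly from (8). For (10), put $j=E_v(y)$. If $j=(v+k)b$, the left side is zero. Otherwise, (7) and the maximality of $j$ give
$$\#(\alpha_v,X_v^j)\le2^{1+\eta}\#(\alpha_v,X_v^{j+1})<2^{1+\eta}\#(\alpha_v,D_y),$$
and we apply (8) again.

Put
$$\delta_v(y)=h(D_{y+1}\mid\alpha_v,D_y),\qquad B_v(j,y)=h(\alpha_v\mid X_v^j,D_y).$$
By (6),
$$B_v(j',y')\le B_v(j,y)+\eta\qquad(j'\ge j,\ y'\ge y).\tag{11}$$

**Lemma 3.2 (Main).** Let $u<v$, $j=E_u(y)$ and $j'=E_u(y+1)$. Suppose $j\ge vb$. Then
$$\delta_u(y)\le B_v(j,y)-B_v(j',y+1)+\delta_v(y)+7\eta.$$
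If $j'\le E_v(y)$, the term $\delta_v(y)$ can be omitted.

*Proof.* The word $X_u^j$ determines $X_v^j$. By the chain rule, (9) and (6),
$$\delta_u(y)\le\eta+h(D_{y+1}\mid\alpha_u,D_y,X_u^j)\le2\eta+h(D_{y+1}\mid X_v^j,D_y).$$
By (5), the last term equals
$$B_v(j,y)-B_v(j,y+1)+h(D_{y+1}\mid\alpha_v,X_v^j,D_y).$$
Now (6) and (11) give the first assertion.

Suppose $j'\le E_v(y)$. The chain rule gives
$$\begin{aligned}\delta_u(y)\le{}&h(X_u^j\mid\alpha_u,D_y)+h(X_u^{j'}\mid\alpha_u,D_y,X_u^j)\\&+h(D_{y+1}\mid\alpha_u,D_y,X_u^{j'}).\end{aligned}$$
The first term is at most $\eta$. The third is at most $2\eta+1$, by (10) and the chain rule, since $D_{y+1}$ determines $D_y$.

Given $X_u^j$, the words $X_u^{j'}$ and $X_v^{j'}$ determine each other. So by (6) and (5), the second term is at most
$$\eta+B_v(j,y)-B_v(j',y)+h(X_v^{j'}\mid\alpha_v,X_v^j,D_y).$$
The last term here is at most $\eta$, by (9) and the chain rule. Applying (11), we obtain the required inequality with error $6\eta+1\le7\eta$. ∎

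### 3.5. The process on columns

Define the *reserve* of a column by
$$s_v(0)=0,\qquad s_v(y+1)=\max\{0,\ s_v(y)+\lambda-2\delta_v(y)\}.\tag{12}$$
The *span* of a live column is its distance to the next live column on the right.

**Algorithm 3.3.** At level $0$, all columns are live and unprotected. Column $0$ is never removed.

Step $y$, for $0\le y<M$, leads from level $y$ to level $y+1$. Examine the live columns $v>0$ from left to right. Let $u$ be the nearest column to the left of $v$ that has survived this step. Remove $v$ if it is unprotected and
$$E_v(y)<E_u(y+1),\qquad s_v(y+1)=0.$$
If $\lfloor\log(\text{span})\rfloor$ increases for a surviving column during step $y$, protect that column during steps $y+1,\dots,y+A$.

A removed column satisfies $v<u+k$. Hence infinitely many columns remain live at each level, and spans are well defined.

**Lemma 3.4.** Let $v>0$ survive all the steps. Let $u_y$ be the nearest live column to its left at level $y$, and put $j_y=E_{u_y}(y)$. Then:

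a) $vb\le j_0\le j_1\le\dots\le j_M$;

b) $s_{u_y}(y+1)\le s_{u_{y+1}}(y+1)$;

c) there are at most
$$R=M/A+1+(A+1)\log k$$
steps at which $v$ is protected or $u_{y+1}\ne u_y$.

*Proof.* Initially $u_0=v-1$, so $j_0\ge vb$. If $u_{y+1}=u_y$, then the inequalities in a) and b) are immediate. Otherwise $u_y$ was removed by comparison with $u_{y+1}$. Then $j_y<j_{y+1}$ and $s_{u_y}(y+1)=0$. This proves a) and b).

The proof of a) applies to every column for as long as it is live. Since $E_u(y)\le(u+k)b$, all spans are at most $k$. Spans never decrease, so a column is protected during at most $A\log k$ steps.

Now consider a step with $u_{y+1}\ne u_y$. If this step gives new protection to $u_{y+1}$, then the left neighbour of $v$ cannot change during the next $A$ steps. There are at most $M/A+1$ steps of this kind.

Otherwise, the old span of $u_{y+1}$ exceeds half its new span $v-u_{y+1}$. The old span is at most $u_y-u_{y+1}$. It follows that
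$$v-u_{y+1}>2(v-u_y).$$
This can happen at most $\log k$ times. ∎

### 3.6. Completion of the proof of Theorem 2

The numbers $s_v(M)$ take finitely many values, by periodicity. So we can choose a surviving column $v>0$ whose final reserve is at least that of its final left neighbour:
$$s_v(M)\ge s_{u_M}(M).\tag{13}$$
Use the notation of Lemma 3.4. By (12),
$$\lambda\le2\delta_{u_y}(y)+s_{u_y}(y+1)-s_{u_y}(y).$$
Summing and applying Lemma 3.4 b), we obtain
$$m\le2\sum_{y<M}\delta_{u_y}(y)+s_{u_M}(M).\tag{14}$$

To estimate this sum, put $B_y=B_v(j_y,y)$ and
$$\rho_y=\lambda+\eta-\delta_v(y)-s_v(y+1)+s_v(y).$$
If $s_v(y+1)>0$, then $\rho_y=\delta_v(y)+\eta$. Otherwise $\rho_y\ge0$, by (7). The chain rule gives
$$\sum_{y<M}\delta_v(y)=h(D_M\mid\alpha_v)=m-h(\alpha_v).$$
Therefore
$$\sum_{y<M}\rho_y\le L+(M+1)\eta-s_v(M).\tag{15}$$

Consider a step not counted in Lemma 3.4 c). Column $v$ was compared with $u_y$, was unprotected, and survived. So either $j_{y+1}\le E_v(y)$ or $s_v(y+1)>0$. In both cases, Lemma 3.2 gives
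$$\delta_{u_y}(y)\le B_y-B_{y+1}+\rho_y+7\eta.$$
At each of the at most $R$ remaining steps, the same inequality holds with an additional $\lambda$ on the right. This follows from (7), (11) and Lemma 3.4 a).

Since $B_0\le L+\eta$ and $B_M\ge0$, summation and (15) give
$$\sum_{y<M}\delta_{u_y}(y)\le2L-s_v(M)+(8M+2)\eta+\lambda R.$$
Together with (13) and (14), this yields
$$m\le4L+(16M+4)\eta+2\lambda R.$$

Now use $m_0<m+\lambda$, $\log k\le\eta$ and the choices (4):
$$m_0\le4L+O(m_0/A+A^2\eta^2)=4L+O\big((m_0\eta)^{2/3}+\eta^2\big).\tag{16}$$
In particular, $m_0=O(L+\eta^2)$.

We have $L=\log n+O(\kappa)$ and $\eta=O(\kappa+\log m_0)$. Hence $m_0=O(\log n+\kappa^2)$, and consequently $\eta=O(\kappa)$. Substituting in (16), we obtain
$$m_0\le4\log n+O\big((\kappa\log n)^{2/3}+\kappa^2\big).$$
This proves Theorem 2. ∎

If $\log k=o(\sqrt{\log n})$, the error term is $o(\log n)$. Together with Theorem 1 b), this proves the Corollary.

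## Chapter 4. Further improvement of the estimates

For $k=n$, Theorem 2 gives only $l\,n^{O(\log n)}$, the order obtained in [3]. The term $\kappa^2$ comes from two losses. The typical time is chosen by a union bound over all columns, and protection is granted at every doubling of a span.

We have therefore not determined the order of the full height. The Corollary suggests the following.

**Question.** Is $\mathrm{Ht}(n,l)=l\,n^{4+o(1)}$, uniformly in $l\ge2$?

## References

1. A. Beck, D. J. Newman. *Yet more on the linear search problem.* Israel J. Math. 8 (1970), 419–429.
2. A. Ya. Belov. *Some estimations for nilpotency of nil-algebras over a field of an arbitrary characteristic and height theorem.* Comm. Algebra 20 (1992), 2919–2922.
3. A. Ya. Belov, M. I. Kharitonov. *Subexponential estimates in Shirshov's theorem on height.* Mat. Sb. 203:4 (2012), 81–102; arXiv:1101.4909.
4. M. Chrobak, M. Ślusarek. *On some packing problem related to dynamic storage allocation.* RAIRO Inform. Théor. Appl. 22 (1988), 487–499.
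5. R. P. Dilworth. *A decomposition theorem for partially ordered sets.* Ann. of Math. 51 (1950), 161–166.
6. M. Domokos. *Polynomial bound for the nilpotency index of finitely generated nil algebras.* Algebra Number Theory 12 (2018), 1233–1242.
7. M. I. Kharitonov. *Estimates related to Shirshov height theorem.* PhD thesis, Moscow State University, 2015; arXiv:1511.04721.
8. A. T. Kolotov. *On the upper bound of height of a finitely generated algebra with identity relations.* Sibirsk. Mat. Zh. 23:1 (1982), 187–189.
9. V. N. Latyshev. *On Regev's theorem on identities in a tensor product of PI-algebras.* Uspekhi Mat. Nauk 27:4 (1972), 213–214.
10. N. S. Narayanaswamy, R. Subhash Babu. *A note on first-fit coloring of interval graphs.* Order 25 (2008), 49–53.
11. S. V. Pemmaraju, R. Raman, K. Varadarajan. *Max-coloring and online coloring with bandwidths on interval graphs.* ACM Trans. Algorithms 7:3 (2011).
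12. A. I. Shirshov. *On rings with identity relations.* Mat. Sb. 43(85):2 (1957), 277–283.
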